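# The Widom–Rowlinson model: Logarithmic curvature correction for the free energy of a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Widom–Rowlinson liquid in $\mathbb R^d$, $d\ge3$, at coexistence and at a fixed low temperature. The free energy of a cavity of radius $R$ is minus the logarithm of the probability that a ball of that radius is empty. We show that it consists of a volume term, a surface term and a positive correction of exact order $R^{d-2}\log R$. In the vapour the correction is $O(R^{d-2})$. Hence the curvature expansion assumed in scaled particle theory fails in the liquid, and the logarithm found in mean-field theory survives interface fluctuations, as conjectured by Evans, Henderson and Roth. Along the way we prove that an interface held between opposing walls has no first-order curvature correction, and that its disjoining pressure decays exponentially.

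*AMS subject classifications.* 60G55, 60K35; 82B21, 82B24.

## 1. Model, results and background

### 1.1 Introduction and outline

The work needed to open a spherical cavity in a fluid is the basic quantity of *scaled particle theory* (Reiss, Frisch and Lebowitz [20]) and of the theory of solvation. The classical hypothesis, going back to Tolman [24], is that once the volume term is removed, the work per unit area can be expanded in powers of $1/R$ (see Stillinger and Cotter [22]). The coefficient of $1/R$ defines the *Tolman length*.

Evans, Roth and Bryk [10] and Evans, Henderson and Roth [9] argued that this hypothesis fails for a liquid at coexistence, even when the forces have finite range. A film of vapour surrounds the cavity and contributes a term $R^{-1}\log R$ per unit area [9, Eq. (13)]. Their derivations are of mean-field type. In [9, Section VII] they conjecture that the term persists, with a modified amplitude, when capillary waves are included.

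We prove that the term is present in the Widom–Rowlinson model, with upper and lower bounds of the same order. To our knowledge this has not been proved before for any particle system.

Section 1.2 defines the model. Section 1.3 states the main theorem, and Section 1.4 states two theorems on confined interfaces on which it rests. Section 1.5 describes the rest of the paper.

### 1.2 The Widom–Rowlinson model

Fix $d\ge3$ and $z>0$. Let $B_R(x)$ be the closed ball of radius $R$ around $x$, and put $B(x)=B_1(x)$ and $B_R=B_R(0)$. Let $V(R)$ and $A(R)$ be the volume and the surface area of $B_R$. For a configuration $\omega$, put $h(\omega)=\bigcup_{x\in\omega}B(x)$.

A *profile* is a measurable function from $\mathbb R^d$ to $[0,1]$. Sets are identified with their indicators. Given profiles $a,b$, one of which has bounded support, take independent Poisson processes $\xi$ (*black*) and $\eta$ (*white*) with intensities $za$ and $zb$. Let $e^{-G[a,b]}$ be the probability that no black particle is within distance $1$ of a white one, and let $\mathbb P[a,b]$ be the law conditioned on this event. For general profiles put
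$$\mathbb P[a,b]=\lim_{n\to\infty}\mathbb P[a,b\mathbf 1_{B_n}].$$
The limit exists and does not depend on the exhausting sequence, by Lemma 2.1 below.

The black marginal of $\mathbb P[1,1]$ is the *liquid* and the white marginal is the *vapour*. Both are Gibbs measures with formal density $e^{-z|h(\omega)|}$ with respect to the Poisson process of intensity $z$. This is the fluid of Widom and Rowlinson [26] on its coexistence line, with $z$ as the inverse temperature. The two measures differ for large $z$ (Ruelle [21]; Chayes, Chayes and Kotecký [5]).

### 1.3 Key target: the free energy of a cavity

Define
$$F_{\rm liq}(R)=-\log\mathbb P[1,1](\xi\cap B_R=\emptyset),\qquad F_{\rm vap}(R)=-\log\mathbb P[1,1](\eta\cap B_R=\emptyset).$$

**Theorem 1.1 (Logarithmic curvature correction).** *Let $d\ge3$ and let $z$ be sufficiently large. There are constants $p$, $\sigma_0\ge0$ and $\sigma,c,C>0$ such that, for all large $R$,*
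$$\big|F_{\rm vap}(R)-pV(R)-\sigma_0A(R)\big|\le CR^{d-2},\tag{1.1}$$
$$cR^{d-2}\log R\ \le\ F_{\rm liq}(R)-pV(R)-(\sigma_0+\sigma)A(R)\ \le\ CR^{d-2}\log R.\tag{1.2}$$

Here $p$ is the pressure, $\sigma_0$ is the wall–vapour tension and $\sigma$ is the liquid–vapour tension. The coefficient $\sigma_0+\sigma$ expresses *complete drying* of a hard wall. By (1.2), a cavity in the liquid has no finite Tolman length.

### 1.4 Confined interfaces: curvature and disjoining pressure

Write $x=(x_\parallel,y)\in\mathbb R^{d-1}\times\mathbb R$ and $r=|x_\parallel|$. Unit vectors are written $e=(e_\parallel,e_d)$, and $de$ is surface measure on the unit sphere. Under $\mathbb P=\mathbb P[a,b]$ define
$$u(x)=\mathbb P(x\in h(\eta)),\qquad v(x)=\mathbb P(x\in h(\xi)),\qquad m(x_1,x_2)=\mathbb P\big(x_1\notin h(\eta),\,x_2\notin h(\xi)\big).$$
We write $v[a,b]$, and so on, when the profiles matter. The density of black–white pairs at contact and its anisotropy are
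$$\psi(x,e)=z^2a(x+\tfrac e2)\,b(x-\tfrac e2)\,m(x+\tfrac e2,x-\tfrac e2),\qquad \tau(x)=\int\psi(x,e)\Big(e_d^2-\frac{|e_\parallel|^2}{d-1}\Big)de.$$

Let $H^+=\{y>0\}$ and $H_w=\{y<w\}$. The *slab* of width $w\ge-1$ is $\mathbb P_w=\mathbb P[H^+,H_w]$. Put
$$\alpha(w)=z\,v[H^+,H_w](0,w),\qquad \alpha_\infty=z\,v[1,H_0](0),$$
$$\Pi(w)=\alpha_\infty-\alpha(w),\qquad \gamma(w)=\alpha_\infty-\int_{-1}^w\Pi(y)\,dy.$$
The function $\Pi\ge0$ is the *disjoining pressure*. For a spherical *shell* write $G(R_1,R_2)=G[B_{R_1}^c,B_{R_2}]$.

**Theorem 1.2 (No first-order curvature term).** *Let $z>0$ be arbitrary.*

(a) *There is a $C$ such that, for $R\ge2$ and $-1\le w\le R$,*
$$\Big|\frac{G(R-\frac w2,R+\frac w2)}{A(R)}-\alpha_\infty w-\gamma(w)\Big|\le e^{C(w+2)}\,\frac{(\log R)^{2d+2}}{R^2}.$$

(b) *Under $\mathbb P_w$, the Kirkwood–Buff formula $\int\tau(0,y)\,dy=\gamma(w)+w\Pi(w)$ holds.*

**Theorem 1.3 (Decay of the disjoining pressure).** *For large $z$ there are $c,C>0$ such that $\Pi(w)\le Ce^{-cw}$ for all $w\ge-1$.*

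By Theorem 1.2(a), $\gamma(w)$ is the excess free energy per unit area of two walls with an interface between them. The constants in Theorem 1.1 are $p=z-\alpha_\infty$, the number $\sigma_0$ in (5.3), and $\sigma=\gamma(\infty)-2\sigma_0$.

**Remark 1.4 (The amplitude).** The conjecture in [9] also predicts the coefficient of $R\log R$ in $d=3$. We establish the sign and the order of the term. We do not prove that the coefficient exists, and we do not identify it.

**Remark 1.5 (Broader context).**

(a) For the Ising model in $d\ge3$, Bodineau [1] and Cerf and Pisztora [4] determine droplet probabilities at surface order, with an error $o(R^{d-1})$. The term in (1.2) is smaller than the surface term by almost a factor $R$.

(b) Wetting of spheres was treated in mean-field theory by Hołyst and Poniewierski [15] and by Gelfand and Lipowsky [12]. Rigorous results for flat walls include Bricmont, El Mellouki and Fröhlich [3] and Velenik [25] for effective interface models, and Ioffe, Ott, Shlosman and Velenik [16] for the planar Ising model.

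(c) Fisher and Wortis [11] showed in Landau theory that a symmetry between the two phases removes the Tolman term. Theorem 1.2(a) is a microscopic version for a confined interface. The formula in Theorem 1.2(b) goes back to Kirkwood and Buff [18].

(d) Several of our tools are adaptations of known ones. We use the random-cluster representation of [5] and of Georgii and Häggström [13], and disagreement percolation, applied to this model by Dereudre and Houdebert [7]. Lemma 2.4 rests on the cluster reflection of Dress and Krauth [8]; see Cohen-Alloro and Peled [6] for its use in proofs. Lemma 5.4 is a variant of the minimal-section argument of Bodineau, Ioffe and Velenik [2].

### 1.5 Outline of the paper

Section 2 collects identities and inequalities valid for every $z$. Section 3 proves Theorem 1.2. Section 4 explains the low-temperature argument informally, and Section 5 prepares it. Section 6 proves Theorem 1.3, and Section 7 completes the proof of Theorem 1.1. Appendix A proves two lemmas stated in Section 5.

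Constants $c,C>0$ may depend on $d$ and $z$ and may change from line to line. Constants $c_d,C_d$ depend only on $d$.

## 2. Correlation inequalities and the virial identity

Section 2.1 describes how the measure depends on the profiles (Lemmas 2.1–2.2). Section 2.2 exploits deformations and reflections (Lemmas 2.3–2.4). Section 2.3 bounds the influence of a cavity (Lemma 2.5).

Given $\eta$, the process $\xi$ is Poisson with intensity $za$ outside $h(\eta)$, and the same holds with the colours exchanged. Hence the two processes have intensities $za(1-u)$ and $zb(1-v)$, and
$$1-u(x)=\mathbb E\,e^{-z\int_{B(x)\setminus h(\xi)}b},\qquad 1-v(x)=\mathbb E\,e^{-z\int_{B(x)\setminus h(\eta)}a}.\tag{2.1}$$
Since the intensities are at most $z$, the functions $u,v,m$ are Lipschitz, uniformly in the profiles. Conditioning on the configuration outside a bounded set gives a measure of the same form inside it.

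### 2.1 Dependence on the profiles

**Lemma 2.1 (Monotonicity).** *The white process is positively associated. If $a\le a'$ and $b\ge b'$, then $\mathbb P[a,b]$ and $\mathbb P[a',b']$ can be coupled so that $\xi\subset\xi'$ and $\eta\supset\eta'$. With $\delta u=u-u'\ge0$ and $\delta v=v'-v\ge0$,*
$$|m-m'|(x_1,x_2)\le\delta u(x_1)+\delta v(x_2).\tag{2.2}$$
*If moreover the two pairs of profiles agree on $B(x)$, then*
$$c\int_{B(x)}b\,\delta v\le\delta u(x)\le z\int_{B(x)}b\,\delta v,\qquad c\int_{B(x)}a\,\delta u\le\delta v(x)\le z\int_{B(x)}a\,\delta u.\tag{2.3}$$

*Proof.* We use the criterion of Georgii and Küneth [14] for finite point processes. If two Papangelou intensities satisfy $\lambda(x,\omega)\le\lambda'(x,\omega')$ whenever $\omega\subset\omega'$, then the first process is stochastically dominated by the second. If $\lambda$ is increasing in $\omega$, then the process is positively associated.

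For $b$ of bounded support, the white process has Papangelou intensity $zb(x)\exp(-z\int_{B(x)\setminus h(\eta)}a)$. This increases with $\eta$ and $b$ and decreases with $a$. Couple the white processes accordingly, obtain the black ones by thinning a common Poisson process, and pass to the limit for general $b$. The coupling gives (2.2), and together with (2.1) it gives (2.3). ∎

**Lemma 2.2 (Variation).** *Let $(a,b)$ move along a segment with velocity $(\dot a,\dot b)$ of bounded support. Whenever $G$ is defined,*
$$\tfrac{d}{dt}G=z\int(\dot a\,u+\dot b\,v).\tag{2.4}$$
*For a local event $E$,*
$$\tfrac d{dt}\mathbb P(E)=z\int(\dot a\,\kappa^\bullet+\dot b\,\kappa^\circ),\qquad \kappa^\bullet(x)=\mathbb P\big((\xi\cup\{x\},\eta)\in E,\ x\notin h(\eta)\big)-\mathbb P(E)(1-u(x)),\tag{2.5}$$
*where $\kappa^\circ$ is defined by exchanging the colours. In particular, the $j$-th derivative of $\mathbb P(E)$ is $O\big((\|\dot a\|_1+\|\dot b\|_1)^j\big)$ for $j=1,2$.*

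*Proof.* For a bounded function $f$ of a Poisson process whose intensity has derivative $\dot\lambda$, one has $\frac d{dt}\mathbb Ef=\int\dot\lambda(x)\,\mathbb E[f(\omega\cup\{x\})-f(\omega)]\,dx$ (Last and Penrose [19, Chapter 19]). Apply this to the numerator and the denominator of the conditional probability. For the second derivative, apply (2.5) to the probabilities that appear in $\kappa^\bullet$ and $\kappa^\circ$. The integrated formulas pass to the infinite-volume limit. ∎

Since $u$ and $v$ are continuous in $x$ and in the profiles, (2.4) also applies to moving boundaries. For a shell, let $\alpha_{\rm in}$ be the value of $zu$ on $\partial B_{R_1}$ and let $\alpha_{\rm out}$ be the value of $zv$ on $\partial B_{R_2}$. Then
$$\partial_{R_1}G(R_1,R_2)=-A(R_1)\,\alpha_{\rm in}(R_1,R_2),\qquad \partial_{R_2}G(R_1,R_2)=A(R_2)\,\alpha_{\rm out}(R_1,R_2).\tag{2.6}$$

### 2.2 Deformations and reflections

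For a vector field $X$ put
$$\nabla_eX(x)=e\cdot\big(X(x+\tfrac e2)-X(x-\tfrac e2)\big),\qquad \mathcal V[X]=-\iint\psi(x,e)\,\nabla_eX(x)\,de\,dx.$$

**Lemma 2.3 (Virial identity).** *Let $X$ be Lipschitz with compact support. Suppose that, near this support, $a$ and $b$ are sets with piecewise smooth boundaries and outer normals $n$. Then*
$$z\int_{\partial a}u\,X\cdot n+z\int_{\partial b}v\,X\cdot n=z\int(au+bv)\operatorname{div}X+\mathcal V[X].\tag{2.7}$$

*Proof.* For $x'\notin B(x)$, the intensity of white particles at $x'$ on the event $\{x\notin h(\eta)\}$ is $zb(x')m(x,x')$. Moving the ball $B(x)$ therefore gives, almost everywhere,
$$\nabla u(x)=z\int e\,b(x+e)\,m(x,x+e)\,de.$$
Likewise $\nabla v(x)=z\int e\,a(x+e)\,m(x+e,x)\,de$. Parametrising each black–white pair by its midpoint, we obtain $z\int(aX\cdot\nabla u+bX\cdot\nabla v)=\mathcal V[X]$. Now integrate by parts. ∎

In a slab or a shell, $au$, $bv$ and $\psi$ vanish at distance more than $1$ beyond the walls. So $X$ need not be cut off in the normal direction.

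**Lemma 2.4 (Folding).** *Let $\theta$ be the reflection in the boundary of a half-space $\Omega$. Suppose that $a\ge a\circ\theta$ and $b\le b\circ\theta$ on $\Omega$. Then $u\le u\circ\theta$ and $v\ge v\circ\theta$ on $\Omega$, and for all $x_1,x_2\in\mathbb R^d$,*
$$|m(x_1,x_2)-m(\theta x_1,\theta x_2)|\le|u(x_1)-u(\theta x_1)|+|v(x_2)-v(\theta x_2)|.\tag{2.8}$$

*Proof.* By truncating with balls centred on $\partial\Omega$, we may assume that $b$ has bounded support. Reflect all particles into $\Omega$. Give the sign $+$ to black particles that came from $\Omega$ and to white particles that came from $\Omega^c$, and the sign $-$ to the others. Under the Poisson law, given the folded configuration, the signs are independent and each is $+$ with probability at least $\frac12$.

For $x,x'\in\Omega$ we have $|x-x'|\le|x-\theta x'|$. The exclusion rule therefore consists of a condition on the folded configuration alone, and of the condition that black and white particles at folded distance at most $1$ have equal signs. So the signs are constant on finite clusters, the clusters are independent, and each is $+$ with probability at least $\frac12$.

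Applying $\theta$ reverses all signs. We may thus couple the measure with its mirror image so that the signs of the first dominate those of the second. For each fixed $x$, the indicators of $\{x\in h(\xi)\}$ and $\{x\in h(\eta)\}$ are monotone in the signs. For $x\in\Omega$ the first increases and the second decreases, and for $x\notin\Omega$ the reverse holds. Hence they differ in the two copies with probabilities $|v(x)-v(\theta x)|$ and $|u(x)-u(\theta x)|$. All claims follow. ∎

### 2.3 The cluster of a cavity

A *chain* is a finite sequence of white particles with steps of length at most $2$. The *cluster* $\mathcal C$ of a closed set $K$ is the union of all chains that start within distance $1$ of $K$. For unbounded $b$, the clusters of the truncated models increase to $\mathcal C$ under the monotone coupling. This lets us pass to the limit in all estimates on $\mathcal C$ below.

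**Lemma 2.5 (Cluster comparison).**

(a) *If $\operatorname{dist}(x,K)>1$, then the values of $u(x)$ under $\mathbb P[K^c,b]$ and $\mathbb P[1,b]$ differ by at most $\mathbb P[K^c,b](\operatorname{dist}(x,\mathcal C)\le2)$. The same holds for $v(x)$.*

(b) *For $b$ of bounded support, $U[b]=G[1,b]-G[K^c,b]$ is increasing in $b$, and for every Borel set $S$,*
$$U[b]-U[b\mathbf 1_{S^c}]\le-\log\mathbb P[K^c,b](\mathcal C\cap S=\emptyset).$$

*Proof.* The white process has density proportional to $e^{-z|h(\eta)\setminus K|}$, and $h(\eta\setminus\mathcal C)$ is disjoint from $K\cup h(\mathcal C)$. Given $\mathcal C$, the process $\eta\setminus\mathcal C$ is therefore the white process of $\mathbb P[1,b']$ for some $b'\le b$. It is dominated by the white process of $\mathbb P[1,b]$. Together with (2.1) and Lemma 2.1, this proves (a).

The same domination gives
$$\mathbb P[K^c,b](\eta\cap S=\emptyset)\ge\mathbb P[K^c,b](\mathcal C\cap S=\emptyset)\;\mathbb P[1,b](\eta\cap S=\emptyset).$$
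Combine this with the identity
$$G[a,b]-G[a,b\mathbf 1_{S^c}]=z\int_Sb+\log\mathbb P[a,b](\eta\cap S=\emptyset)\tag{2.9}$$
to get the inequality in (b). The monotonicity of $U$ follows from (2.4). ∎

## 3. Curvature of a confined interface

Section 3.1 shows that a slab forgets its lateral boundary condition at an exponential rate (Proposition 3.1). Section 3.2 uses this to prove Theorem 1.2. Throughout this section $z$ is arbitrary.

### 3.1 Mixing along a slab

Let $\Lambda_L=\{r<L,\ -4<y<w+4\}$. For a pair of profiles $\pi$, let $\pi^\bullet$ and $\pi^\circ$ agree with $\pi$ on $\Lambda_L$ and equal $(1,0)$ and $(0,1)$, respectively, elsewhere. Let $\pi_0=(H^+,H_w)$.

**Proposition 3.1 (Lateral mixing).** *There is a $C_0$ such that the following holds with $\ell=\ell(w)=e^{C_0(w+2)}$. If two pairs of profiles agree with $\pi_0$ on $\Lambda_L$, then their functions $u,v,m$ differ by at most $\ell e^{-L/\ell}$ at points with $r\le1$ and $-2\le y\le w+2$.*

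*Proof.* By Lemma 2.1 it suffices to compare $\pi_0^\circ$ with $\pi_0^\bullet$. We may assume that $L\ge\ell$. Put
$$f(x_\parallel)=\delta u(x_\parallel,0)+\delta v(x_\parallel,w),\qquad I(x_\parallel)=\int_0^{w+1}\delta u\,dy+\int_{-1}^{w}\delta v\,dy.$$
We derive an inequality of Caccioppoli type for $f$.

**1. Balance of forces.** Apply (2.7) to both measures with $X=(0,\zeta(x_\parallel))$, where $\zeta$ is supported in $\{r\le L/2\}$. We cut $X$ off vertically between distances $2$ and $3$ beyond the walls, where all terms vanish. Subtracting the two identities and using (2.2), we get
$$\int\zeta f\le C\int I(x_\parallel)\sup_{|x'-x_\parallel|\le1}|\nabla\zeta(x')|\,dx_\parallel.\tag{3.1}$$

**2. Propagation to the walls.** We claim that, with $\ell_0=e^{C(w+2)}$ and for $r\le3L/4$,
$$\int_{|x'-x_\parallel|\le1}I\le\ell_0\int_{|x'-x_\parallel|\le1}f.\tag{3.2}$$
For $y\le y'\le0$, the set $B((x_\parallel,y))\cap H^+$ is contained in $B((x_\parallel,y'))$. Hence (2.3) gives $\delta v(x_\parallel,y)\le C\delta v(x_\parallel,y')$. Similarly, $\delta u(x_\parallel,y)\le C\delta u(x_\parallel,y')$ for $w\le y'\le y$. This proves (3.2) when $w\le0$.

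Let $w>0$. By the same inequalities, it is enough to integrate $\delta v$ over $T=\{-\frac12\le y\le w\}$. If $x,x'\in T$ and $|x-x'|\le\frac14$, then $|B(x)\cap B(x')\cap H^+|\ge c$. Using the two lower bounds in (2.3) in succession, we obtain
$$\delta v(x)\ge c\int_{T\cap B_{1/4}(x)}\delta v,\qquad x\in T.$$
After $O(w+2)$ iterations, $\delta v(x_\parallel,w)$ is at least $e^{-C(w+2)}$ times the integral of $\delta v$ over the part of $T$ within lateral distance $2$ of $x_\parallel$. The argument for $\delta u$ is symmetric, and (3.2) follows.

**3. Conclusion.** Take $\zeta=(e^{-r/\ell_1}-e^{-L/(2\ell_1)})_+$, with $\ell_1$ a large constant multiple of $\ell_0$. Then (3.1) and (3.2) give
$$\int\zeta f\le\frac12\int\zeta f+CL^{d-1}e^{-L/(2\ell_1)}.$$
By (2.3) and (3.2), at the points in question both $\delta u$ and $\delta v$ are at most $C\ell_0\int\zeta f$. The claim follows for $C_0$ large. ∎

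In particular, the intensities of the ordered measures $\mathbb P[\pi_0^\circ]$ and $\mathbb P[\pi_0^\bullet]$ have the same limits near the slab as $L\to\infty$. So $\mathbb P_w$ does not depend on which colour is truncated in its definition. It is therefore invariant under $y\mapsto w-y$ combined with the exchange of colours. We call this the *slab symmetry*. It gives $zu(0,0)=\alpha(w)$ and $\tau(0,y)=\tau(0,w-y)$.

### 3.2 Proof of Theorem 1.2

(a) Let $R_1=R-\frac w2$ and $R_2=R+\frac w2$. Choose $L=\ell\log(\ell R^2)$, so that $\ell e^{-L/\ell}=R^{-2}$. We show that
$$\alpha_{\rm out}+\alpha_{\rm in}=2\alpha(w)+O(L^{2d+2}/R^2),\qquad \alpha_{\rm out}-\alpha_{\rm in}=O(L^{d+1}/R).\tag{3.3}$$
Put $\vartheta=L^2/R$. We may assume that $\vartheta$ is small, since otherwise (3.3) is trivial.

Place the shell so that $x_0=(0,w)$ is on its outer sphere and its centre is on the vertical axis, below the origin. Call the resulting profiles $\pi_+$. Next exchange the colours, and place the shell so that $x_0$ is on its inner sphere and its centre is vertically above $x_0$. Call these profiles $\pi_-$. Then
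$$\alpha_{\rm out}=zv[\pi_+](x_0),\qquad \alpha_{\rm in}=zv[\pi_-](x_0).$$
Inside $\Lambda_L$, both walls of $\pi_\pm$ are displaced from those of $\pi_0$ by $\mp r^2/(2R)+O(\vartheta^2)$. In particular, $\pi_\pm-\pi_0$ has $L^1(\Lambda_L)$-norm $O(L^{d+1}/R)$.

Let $\bar\pi=\frac12(\pi_++\pi_-)$. By Lemma 2.2,
$$v[\pi_+^\bullet](x_0)+v[\pi_-^\bullet](x_0)=2v[\bar\pi^\bullet](x_0)+O(L^{2d+2}/R^2).$$
On every vertical line, each component of $\bar\pi^\bullet-\pi_0^\bullet$ is supported within $O(\vartheta)$ of its wall and has integral $O(\vartheta^2)$. For $E=\{x_0\notin h(\xi)\}$, the kernels in (2.5) are bounded and Lipschitz, apart from a jump of $\kappa^\bullet$ across $\partial B(x_0)$. Each line that avoids the jump contributes $O(\vartheta^2)$ to (2.5). The lines that meet $\partial B(x_0)$ within $O(\vartheta)$ of the wall have total measure $O(\vartheta)$, because $d\ge3$, and each contributes $O(\vartheta)$. Hence
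$$v[\bar\pi^\bullet](x_0)=v[\pi_0^\bullet](x_0)+O(L^{d-1}\vartheta^2).$$
The same estimates hold with $\circ$ in place of $\bullet$. Since $v[\pi^\circ]\le v[\pi]\le v[\pi^\bullet]$, Proposition 3.1 gives the first part of (3.3). The second part follows in the same way from the bound on the first derivative.

By (2.6) and (3.3),
$$\frac d{dw}G(R-\tfrac w2,R+\tfrac w2)=\frac12\big(A(R_2)\alpha_{\rm out}+A(R_1)\alpha_{\rm in}\big)=A(R)\big(\alpha(w)+O(L^{2d+2}/R^2)\big).$$
Integrate from $w=-1$, where $G=0$, and note that $\int_{-1}^w\alpha=\alpha_\infty w+\gamma(w)$.

(b) Fix $w$ and let $s=\int\tau(0,y)\,dy$. Apply (2.7) to the shell with radii $R$ and $R+w$ and to the divergence-free field $X(x)=R^{d-1}x/|x|^d$. Near the shell,
$$\nabla_eX=\big(1-d\,(e\cdot x/|x|)^2\big)/R+O(R^{-2}).$$
By Lemma 2.2 and Proposition 3.1, the function $\psi$ of the shell converges locally to that of the slab. Hence $\alpha_{\rm out}-\alpha_{\rm in}=(d-1)(s+o(1))/R$. By (2.6),
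$$\frac d{dR}G(R,R+w)=A'(R)\big(s+w\alpha(w)+o(1)\big).$$
Integrating and comparing with (a), we find $s+w\alpha(w)=\alpha_\infty w+\gamma(w)$. ∎

## 4. Intermezzo: heuristics for the logarithm

This section is informal and is not used in the proofs.

Confine the vapour film around the cavity to a shell of width $w$. By symmetry the interface sits near the middle of the shell. Its additional area costs about $(d-1)\sigma w/(2R)$ per unit area of the cavity, while the confinement costs $\int_w^\infty\Pi$. If $\Pi$ decays exponentially, then the two costs balance at $w\asymp\log R$. Theorem 1.2(a) remains effective up to widths of this order.

It remains to see why $\Pi$ decays. Take a wide slab of width $W$, and push the interface from height $W/2$ almost to the bottom with a cylindrical *stamp*. A membrane of tension $\sigma$, held at lateral distance $L$ and subject to a force $\lambda$, is displaced by at most about $\lambda\sigma^{-1}\log L$ when $d\ge3$. Proposition 3.1 allows us to take $\log L=O(W)$. Hence $\lambda\ge c$, and inserting the stamp costs at least $cW$. Large excursions of the interface are then exponentially unlikely.

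In the proof the virial identity takes the place of the membrane equation. It involves the traceless part of the horizontal stress, and Lemma 2.4 is what controls this part.

## 5. Low temperature I: preparations

Section 5.1 gives Peierls estimates (Lemma 5.1). Section 5.2 derives the properties of a pure phase and proves (1.1) (Lemmas 5.2–5.3). Section 5.3 states two lemmas for regions that contain both phases (Lemmas 5.4–5.5).

From now on $z$ is large. The symbol $\epsilon$ denotes a number of the form $C_de^{-c_dz}$, which may change from line to line.

### 5.1 Peierls estimates

Partition $\mathbb R^d$ by a grid into cubic *blocks* of side $2$, and divide each block into cubic *cells* of side $2/\lceil4\sqrt d\,\rceil$. Blocks are *adjacent* if they touch, and connectedness refers to this relation. A block is *full* if each of its cells contains a particle, and *defective* otherwise. Particles in touching cells are within distance $1$. So a full block has a single colour, and adjacent full blocks have the same colour. We speak accordingly of *black* and *white* blocks.

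Let $D$ be bounded. Under $\mathbb P[1,D]$, the process $\xi\cup\eta$ has density proportional to $2^k$ with respect to the Poisson process of intensity $z$. Here $k$ is the number of components of the distance-$1$ graph that are contained in $D$. Adding a particle lowers $k$ by at most $C_d$. By the criterion in the proof of Lemma 2.1, $\xi\cup\eta$ dominates a Poisson process of intensity $c_dz$. Hence:

(5.1) *The set of defective blocks is dominated by independent site percolation of density $\epsilon$.*

For the same reason, (5.1) holds inside any finite union of blocks on which $a=b=1$, provided the boundary condition has no white particles.

We use the following result of Kesten [17] (see also Timár [23]). Let $E$ be a finite connected set of blocks. Its *exterior boundary* consists of the blocks outside $E$ that are adjacent to $E$ and can be joined to infinity by a nearest-neighbour path avoiding $E$. Then the exterior boundary is connected.

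Define the *contour* of $E$ as the set of blocks of $E$ adjacent to its exterior boundary. The contour is connected by steps of at most three blocks. If it has size $n$, then $E$ has diameter at most $C_dn$ and contains at most $C_dn^{d/(d-1)}$ blocks. The sets $E$ that contain a given block have at most $C_d^n$ different contours of size $n$.

**Lemma 5.1 (Peierls estimates).**

(a) *Under $\mathbb P[1,b]$ we have $1-v(x)\le\epsilon$. For $\rho\ge0$, the probability that a chain of diameter at least $\rho$ passes within distance $4$ of $x$ is at most $\epsilon e^{-\rho}$. The latter bound also holds in a finite union of blocks on which $a=b=1$ and which is surrounded by black blocks.*

(b) *Let $K$ meet at most $N$ blocks, and let $t\ge0$. With $\mathbb P[K^c,b]$-probability at least $1-e^{-t}$, the cluster of $K$ meets at most $C(N+t)^{d/(d-1)}$ blocks and contains no chain of diameter larger than $C(N+t)$.*

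*Proof.* By monotonicity we may take $b$ to be a large cube. Every chain lies in a connected component of non-black blocks, and a point outside $h(\xi)$ lies in a non-black block. These components are finite. Their contours consist of defective blocks, because each block of a contour is adjacent to a black block. Summing over contours and using (5.1) gives (a).

For (b), let $n$ be the total size of the contours of the components within distance $1$ of $K$. These contours are disjoint, so (5.1) gives $\mathbb E[1,b]\,e^n\le e^{CN}$. The measure $\mathbb P[K^c,b]$ is $\mathbb P[1,b]$ conditioned on $\{\xi\cap K=\emptyset\}$, an event of probability at least $e^{-z|K|}$. By Markov's inequality, $n\le CN+t$ with probability at least $1-e^{-t}$. ∎

### 5.2 The pure phase

**Lemma 5.2 (Mixing in a pure phase).** *Let $f$ be one of $u(x)$, $v(x)$ or $m(x,\tilde x)$, where $|x-\tilde x|\le1$. Then*
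$$\big|f[1,b]-f[1,b']\big|\le\epsilon\int|b-b'|(x')\,e^{-|x-x'|}\,dx'.$$

*Proof.* Interpolate linearly and use (2.5) for the event $E$ that defines $f$. We always have $|\kappa^\circ(x')|\le1-v(x')\le\epsilon$. For $|x-x'|>6$,
$$\kappa^\circ(x')=\mathbb P[1,b](x'\notin h(\xi))\,\big(\mathbb P[B(x')^c,b](E)-\mathbb P[1,b](E)\big).$$
By (2.2) and Lemma 2.5(a), its modulus is at most twice the $\mathbb P[1,b]$-probability that a chain joins $B_2(x')$ to $B_3(x)$. Apply Lemma 5.1(a). ∎

We will repeatedly use the following elementary fact.

(5.2) *Let a ball of radius $R$ be tangent at $x_0$ to a half-space that contains it. The region between the two has volume at most $Ck^{d+1}/R$ inside $B_k(x_0)$, for every $k>0$.*

For $s\in[0,1]$, let $v_s$ be the constant value of $v[1,s]$. Define
$$\sigma_0=z\int_0^1ds\int_0^\infty\big(v[1,s\mathbf 1_{H_0}](0,-y)-v_s\big)\,dy.\tag{5.3}$$
By Lemmas 2.1 and 5.2, $0\le\sigma_0\le\epsilon$.

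**Lemma 5.3 (Tensions).** *The estimate (1.1) holds with $p=z-\alpha_\infty$. Moreover,*
$$G(0,R)=\alpha_\infty V(R)+\sigma_0A(R)+O(R^{d-2}),\qquad \gamma(w)\ge c_dz\quad\text{for all }w.\tag{5.4}$$

*Proof.* **1. The wall tension.** By (2.4), for bounded $D$,
$$G[1,D]=z\int_0^1ds\int_Dv[1,s\mathbf 1_D](x)\,dx.\tag{5.5}$$
Take $D=B_R$ and a point $x$ at distance $y$ from $\partial B_R$. By Lemma 5.2 and (5.2), replacing $D$ by the half-space tangent at the nearest boundary point changes the integrand by $O(e^{-y/2}/R)$. This gives the expansion in (5.4), with $z\int_0^1v_s\,ds$ as the coefficient of $V(R)$. The same comparison shows that $\alpha_{\rm out}(0,R)\to\alpha_\infty$. By (2.6), the coefficient therefore equals $\alpha_\infty$.

By (2.9), (5.5) and dominated convergence,
$$F_{\rm vap}(R)=(z-\alpha_\infty)V(R)+z\int_0^1ds\int_{B_R^c}\big(v[1,s\mathbf 1_{B_R^c}](x)-v_s\big)\,dx.$$
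Comparison with tangent half-spaces now gives (1.1).

**2. Positivity.** Since $\gamma$ is non-increasing, we may take $w>0$. Let $D=B_{R+w}\setminus B_R$. The pairs $(B_R^c,B_{R+w})$ and $(1,D)$ have the same total intensity. Counting the admissible colourings of $\xi\cup\eta$ gives
$$G(R,R+w)-G[1,D]=-\log\mathbb P[1,D](E),$$
where $E$ is the event that no component of the distance-$1$ graph meets both $B_R$ and $B_{R+w}^c$.

Consider the blocks contained in $B_{R-C_d}$, together with all components of full blocks that touch them. On $E$ this set is finite. Its exterior boundary is connected, consists of defective blocks, surrounds the origin and has size at least $c_dR^{d-1}$. By (5.1), $\mathbb P[1,D](E)\le e^{-c_dzA(R)}$ for large $R$.

By (5.5) and monotonicity, $G[1,D]\ge\alpha_\infty|D|$. Divide by $A(R)$, let $R\to\infty$, and use Theorem 1.2(a). ∎

We take $z$ so large that $\gamma(\infty)\ge1$ and $\sigma=\gamma(\infty)-2\sigma_0>0$.

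### 5.3 Regions containing both phases

For a vertex $x$ of the grid, let $Q_n(x)=x+[-2n,2n]^d$. The following two lemmas are proved in Appendix A.

**Lemma 5.4 (Clusters are thick).** *There is a $c_0>0$ such that the following holds whenever $\operatorname{dist}(Q_{3n}(x),K)>1$. With $\mathbb P[K^c,b]$-probability at least $1-Ce^{-cn}$, the cluster of $K$ either misses $Q_n(x)$ or meets at least $c_0n^d$ blocks of $Q_{3n}(x)$.*

**Lemma 5.5 (Decomposition into phases).** *Let $Q$ be a rectangular box made of blocks, with surface area $|\partial Q|$, and suppose that $a=b=1$ on $Q$.*

(a) *There is a random set $\Gamma$ of blocks of $Q$ with $\mathbb P(\#\Gamma>C|\partial Q|)\le e^{-|\partial Q|}$ and with the following property. For each connected component of $Q\setminus\Gamma$, the blocks that surround it are all black or all white.*

(b) $\int_Q|\tau(x)|\,dx\le C|\partial Q|$.

## 6. Low temperature II: decay of the disjoining pressure

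Section 6.1 bounds the force on a stamp from below (Proposition 6.1). Section 6.2 turns this into a probability estimate (Corollary 6.2). Section 6.3 shows that the cluster of the lower wall stays away from the upper wall (Proposition 6.3), which proves Theorem 1.3.

In this section $W$ is large and $\mathcal C$ is the cluster of $\{y\le0\}$.

### 6.1 The force on a stamp

Let $\delta\in(0,\frac14)$ and $M\ge1$, and put $r_0=MW$. For $s\in[0,\delta W]$ define
$$w=W-s,\qquad t=2\delta W-s,\qquad S_s=\{r\le r_0+s,\ t\le y<w\},\qquad D_s=H_w\setminus S_s.$$
The set $S_s$ is the stamp. The excess force density on $\partial D_s$, and its total near the stamp, are
$$f_s=z\big(v[1,D_s]-v[H^+,D_s]\big)\ge0,\qquad \lambda(s)=\int_{\partial D_s\cap\{r\le2r_0\}}f_s.$$

**Proposition 6.1 (Force on the stamp).** *There are $\delta$, $M$ and $c>0$ such that $\lambda(s)\ge c$ for all large $W$ and all $s\in[0,\delta W]$.*

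*Proof.* We apply (2.7) to $\mathbb P[H^+,D_s]$, in five steps. The constants in Steps 1–4 do not depend on $\delta$ or $M$.

**1. The vector field.** Put $L=\ell(W)^2$. Fix smooth radial probability densities on $\mathbb R^{d-1}$, one supported in $\{r\le1/(2\sqrt d)\}$ and one in $\{1\le r\le2\}$. Let $\varrho_0$ and $\varrho_1$ be the probability densities obtained by dilating them by $r_0$ and $L$, respectively. Let $\varphi$ be the radial solution of $-\Delta\varphi=\varrho_0-\varrho_1$ that vanishes for $r\ge2L$. Since $d\ge3$,
$$0\le\varphi\le C_d\log L\le CW,\qquad |\nabla^k\varphi|\le C_d\,(r\vee r_0)^{3-d-k}\quad(1\le k\le5).$$
Define
$$X=\big(-y\nabla\varphi,\ \varphi+\tfrac12y^2\Delta\varphi\big).$$
This field is divergence-free. For $-1\le y\le W+1$ we have $|X|\le CW$, and a Taylor expansion around $x$ gives
$$\nabla_eX=y\,e_d^2\,\Delta\varphi-y\,e_\parallel\cdot\nabla^2\varphi\,e_\parallel+\tfrac12y^2e_d\,e_\parallel\cdot\nabla\Delta\varphi+O\big((r\vee r_0)^{-d}\big).\tag{6.1}$$

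**2. Removal of the traceless part.** Complete $\nu=x_\parallel/r$ to a horizontal orthonormal basis by vectors $\nu_j$. Then
$$e_\parallel\cdot\nabla^2\varphi\,e_\parallel=\frac{|e_\parallel|^2}{d-1}\Delta\varphi+\frac{\varphi''-\varphi'/r}{d-1}\sum_j\big((e\cdot\nu)^2-(e\cdot\nu_j)^2\big).$$
Thus the main part of (6.1) is $y\,\Delta\varphi\,(e_d^2-|e_\parallel|^2/(d-1))$ plus multiples of $(e\cdot\nu)^2-(e\cdot\nu_j)^2$ and of $e_d(e\cdot\nu)$. The coefficients of these multiples are at most $CW(r\vee r_0)^{1-d}$. Each of these functions of $e$ is odd under the reflection in some vertical hyperplane through $x$.

The profile $H^+$ does not depend on $r$, and the profile $D_s$ is non-decreasing in $r$. So Lemma 2.4 applies to every vertical hyperplane, with $\Omega$ the side that contains the axis. In particular, $u$ and $v$ are monotone in $r$ at each height.

By (2.8), such a reflection changes $\psi(x,e)$ by at most $C$ times the sum of the oscillations of $u$, $v$ and $\mathbf 1_{D_s}$ over the radii in $[r-\frac12,r+\frac12]$, at the heights $y\pm e_d/2$. By monotonicity, each oscillation has integral at most $1$ with respect to $dr$. Also $r^{d-2}(r\vee r_0)^{1-d}\le1/r_0$, and $y$ ranges over an interval of length at most $W+1$. The odd terms therefore contribute $O(W^2/r_0)$ to $\mathcal V[X]$. The remainder in (6.1) contributes $O(W/r_0)$. Hence
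$$\mathcal V[X]=\int(\varrho_0-\varrho_1)(x_\parallel)\,y\,\tau(x)\,dx+O(W/M).\tag{6.2}$$

**3. The two ends.** Above the support of $\varrho_0$, the function $\tau$ is bounded and vanishes unless $-\frac12\le y\le t+\frac12$. Apply Lemma 5.5(b) to a box that contains $\operatorname{supp}\varrho_0\times[0,t-2]$ and lies below the stamp. Its surface area is $O(r_0^{d-1})$, and $\varrho_0\le Cr_0^{1-d}$. So the term with $\varrho_0$ in (6.2) is at most $Ct\le C\delta W$.

Above the support of $\varrho_1$, Proposition 3.1 allows us to replace the measure by $\mathbb P_w$, with a total error $o(1)$. By the slab symmetry and Theorem 1.2(b),
$$\mathcal V[X]\le C\big(\delta+M^{-1}\big)W-\tfrac12w\gamma(w)-\tfrac12w^2\Pi(w)+o(1).\tag{6.3}$$

**4. The boundary terms.** On the lower wall $X\cdot n=-\varphi$, and $zu\le\alpha(w)$ by monotonicity. Hence
$$z\int_{\partial H^+}u\,X\cdot n\ge-\alpha(w)\int\varphi.\tag{6.4}$$

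On $\partial D_s$ we write $zv=zv[1,D_s]-f_s$. For the first part, subtract the identities (2.7) for $\mathbb P[1,D_s]$ and $\mathbb P[1,H_w]$. By Lemma 5.2 their difference decays exponentially as $y\to-\infty$, so the cut-off there can be removed. Since $\int\Delta\varphi=0$, we obtain
$$z\int_{\partial D_s}v[1,D_s]\,X\cdot n-\alpha_\infty\int\varphi=-\iint\big(\psi[1,D_s]-\psi[1,H_w]\big)\,\nabla_eX\,de\,dx.$$
Because $\operatorname{div}X=0$, we have $\int\nabla_eX\,de=0$ at every $x$. We may therefore add $\psi[1,1]\mathbf 1_{S_s}(x)$ to the bracket, as $\psi[1,1]$ is a constant. By Lemmas 5.1(a) and 5.2, the bracket then has modulus at most $\epsilon e^{-\rho/2}$, where $\rho=\operatorname{dist}(x,\partial S_s)$. Moreover, $|\nabla_eX|\le C_dWr_0^{1-d}(1+\rho)^2$ and $|\partial S_s|\le C_dr_0^{d-1}$. Thus
$$z\int_{\partial D_s}v[1,D_s]\,X\cdot n\ge\alpha_\infty\int\varphi-\epsilon W.\tag{6.5}$$

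For the second part, consider the points of $\partial D_s$ with $r>2r_0$. There $v[H^+,D_s]\ge v[H^+,H_w]$, and so Lemma 5.2 gives $f_s\le\Pi(w)+Ce^{-r/8}$. Also $X\cdot n=\varphi+\frac12w^2\varrho_1\ge0$ at these points. Therefore
$$\int_{\partial D_s}f_s\,X\cdot n\le CW\lambda(s)+\Pi(w)\int\varphi+\tfrac12w^2\Pi(w)+o(1).\tag{6.6}$$

**5. Conclusion.** Insert (6.3)–(6.6) into (2.7). The terms with $\int\varphi$ cancel because $\alpha_\infty-\alpha(w)=\Pi(w)$. The terms $\frac12w^2\Pi(w)$ cancel as well. We are left with
$$CW\lambda(s)\ge\tfrac12w\gamma(w)-\epsilon W-C\big(\delta+M^{-1}\big)W-o(1).$$
Here $\frac12w\gamma(w)\ge\frac38W$, and $\epsilon\le\frac1{16}$ for large $z$. Choosing $\delta$ small and $M$ large gives the claim. ∎

From now on $\delta$ and $M$ are fixed.

### 6.2 The cost of avoiding a low ball

**Corollary 6.2.** *For every $\delta'>0$ there is a $c>0$ such that, for large $W$ and every $x$ with $y\le\delta W$,*
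$$\mathbb P_W\big(\mathcal C\cap B_{\delta'W}(x)=\emptyset\big)\le e^{-cW}.$$

*Proof.* Put
$$S=\{r\le3r_0,\ \delta W\le y\le W\},\qquad \tilde D_s=D_s\cup\big(H_W\cap\{r>3r_0\}\big).$$
The sets $\tilde D_s$ decrease with $s$ and lie between $H_W\setminus S$ and $H_W$. In $\{r<3r_0\}$ their boundary moves with unit normal speed. Apply Lemma 2.5(b) and (2.4) to the truncated models and pass to the limit. This gives
$$-\log\mathbb P_W(\mathcal C\cap S=\emptyset)\ge\int_0^{\delta W}ds\int_{\partial D_s\cap\{r\le2r_0\}}z\big(v[1,\tilde D_s]-v[H^+,\tilde D_s]\big).$$
By monotonicity and Lemma 5.2, the integrand is at least $f_s-Ce^{-r_0/2}$. Proposition 6.1 therefore gives $\mathbb P_W(\mathcal C\cap S=\emptyset)\le e^{-cW}$.

Let $q(y)$ be the probability that $\mathcal C$ misses a ball of radius $\delta'W$ centred at height $y$. Raising the ball is equivalent to lowering both walls. Under the monotone coupling this removes white particles, and a chain that starts at the lowered wall also starts within distance $1$ of $\{y\le0\}$. Hence $q$ is non-decreasing.

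Cover $S$ by $N$ such balls centred in $S$, with $N$ independent of $W$. By positive association, $q(\delta W)^N\le\mathbb P_W(\mathcal C\cap S=\emptyset)$. ∎

### 6.3 Proof of Theorem 1.3

**Proposition 6.3 (The cluster stays away from the upper wall).** *There is a $c_1\in(0,\frac12)$ such that, with $x_0=(0,W)$,*
$$\mathbb P_W\big(\operatorname{dist}(x_0,\mathcal C)\le c_1W\big)\le Ce^{-cW}.$$

*Proof.* Let $\mathcal C'$ be the cluster of $\{y\ge W\}$ formed with black particles. By the slab symmetry, Lemma 5.4 and Corollary 6.2 apply to $\mathcal C'$, with heights measured down from the upper wall. We show that if $\mathcal C$ comes close to $x_0$, then it keeps $\mathcal C'$ out of a macroscopic cube near that wall.

Choose the grid so that $x_0$ is a vertex. Let $n=\lfloor\delta W/6\rfloor$, and let $Q$ be the lower half of $Q_{3n}(x_0)$. Take $\Gamma$ from Lemma 5.5(a). Let $E$ be the set of blocks in those components of $Q\setminus\Gamma$ that are surrounded by white blocks.

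Consecutive particles of a chain lie in equal or adjacent blocks. So $\mathcal C$ cannot enter a component surrounded by black blocks, and $\mathcal C'$ cannot enter $E$.

Suppose that $\mathcal C$ meets $Q_n(x_0)$. By Lemmas 5.4 and 5.5(a), outside an event of probability $Ce^{-cW}$ we have
$$\#E\ge\tfrac12c_0n^d,\qquad \#\Gamma\le Cn^{d-1}.$$
Let $n'=\lfloor\delta''n\rfloor$, with $\delta''>0$ small. Pack $Q$ with non-overlapping cubes $Q_{4n'}(x)$, leaving at most $C\delta''n^d$ blocks uncovered.

We claim that one of these cubes has fewer than $c_0n'^{\,d}$ blocks outside $E$. Suppose not. Then the discrete Poincaré inequality bounds the number of blocks of $E$ in each cube by $Cn'$ times the size of the edge boundary of $E$ in that cube. Summing over the cubes, we get $\#E\le Cn'\,\#\Gamma+C\delta''n^d\le C\delta''n^d$. This is a contradiction for small $\delta''$.

In such a cube, $\mathcal C'$ meets fewer than $c_0n'^{\,d}$ blocks. By Lemma 5.4, outside an event of probability $Ce^{-cW}$ it then misses $Q_{n'}(x)$. The centre $x$ is within $\delta W$ of the upper wall, so by Corollary 6.2 this has probability at most $e^{-cW}$. The number of cubes is bounded, and the claim follows. ∎

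By Lemma 2.5(a), $\Pi(W)\le z\,\mathbb P_W(\operatorname{dist}(x_0,\mathcal C)\le2)$. Since $\Pi$ is bounded, Proposition 6.3 proves Theorem 1.3. ∎

## 7. Asymptotics of the cavity free energy

Section 7.1 compares the disjoining pressure of a shell with that of a slab (Lemma 7.1). Section 7.2 proves (1.2).

### 7.1 Removing the outer wall

Put $\Pi_R(w)=\alpha_{\rm out}(0,R+w)-\alpha_{\rm out}(R,R+w)\ge0$. By (2.9) with the colours exchanged,
$$F_{\rm liq}(R)=zV(R)+\lim_{R_2\to\infty}\big(G(R,R_2)-G(0,R_2)\big).$$
Using (2.6) and (5.4), we obtain, for $0\le w\le R$,
$$\begin{aligned}F_{\rm liq}(R)-pV(R)={}&G(R,R+w)-\alpha_\infty\big(V(R+w)-V(R)\big)-\sigma_0A(R+w)\\&-\int_w^\infty A(R+y)\,\Pi_R(y)\,dy+O(R^{d-2}).\end{aligned}\tag{7.1}$$

**Lemma 7.1 (Curved disjoining pressure).** *For all large $w$ and all $R\ge1$,*
$$\Pi_R(w)\le\Pi(w)+Ce^{-cw}/R.$$

*Proof.* Place the shell so that its inner ball lies in $\{y\le0\}$ and its outer ball touches $\partial H_w$ from below at $x_0=(0,w)$. Let $k=c_1w-2$. Let $b$ agree with the outer ball on $B_k(x_0)$ and with $H_w$ elsewhere. By monotonicity, Lemma 5.2 and (5.2),
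$$\alpha_{\rm out}(R,R+w)\ge zv[H^+,b](x_0),\qquad \alpha_{\rm out}(0,R+w)\le zv[1,b](x_0)+Ce^{-k/2}/R.$$
It remains to compare $z(v[1,b]-v[H^+,b])(x_0)$ with its value $\Pi(w)$ at $b=H_w$.

Interpolate linearly from $b$ to $H_w$. The velocity is supported in $B_k(x_0)$ and has $L^1$-norm at most $Ck^{d+1}/R$. For the event $\{x_0\in h(\xi)\}$, the kernel $\kappa^\circ(x)$ in (2.5) is minus the covariance of the indicators of $\{x_0\in h(\xi)\}$ and $\{x\in h(\xi)\}$. Under the monotone coupling, its values for $a=1$ and $a=H^+$ differ by at most $2\delta v(x_0)+2\delta v(x)$. By Lemma 2.5(a), monotonicity and Proposition 6.3, this is at most $Ce^{-cw}$ for $x\in B_k(x_0)$. The claim follows. ∎

### 7.2 Proof of Theorem 1.1

The estimate (1.1) was proved in Lemma 5.3. It remains to prove (1.2).

**Upper bound.** Comparison with the tangent slab gives $\alpha_{\rm in}(R_1,R_2)\le\alpha(R_2-R_1)$. Since $G(R+w+1,R+w)=0$ and $\Pi\ge0$, it follows from (2.6) that
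$$G(R,R+w)\le\alpha_\infty\big(V(R+w+1)-V(R)\big)-A(R)\int_{-1}^w\Pi(y)\,dy.$$
Insert this into (7.1) and drop the integral of $\Pi_R$. For $1\le w\le R$ we get
$$F_{\rm liq}(R)-pV(R)\le\big(\gamma(w)-\sigma_0\big)A(R)+CwR^{d-2}.$$
Let $w$ be a large constant multiple of $\log R$. Theorem 1.3 then gives $\gamma(w)\le\gamma(\infty)+1/R$. Since $\gamma(\infty)-\sigma_0=\sigma_0+\sigma$, the upper bound follows.

**Lower bound.** Let $w=c_*\log R$, with $c_*>0$ so small that the error in Theorem 1.2(a) is $o(1/R)$. We have $V(R+w)-V(R)=wA(R+\frac w2)+o(R^{d-2})$. Hence that theorem gives
$$G(R,R+w)-\alpha_\infty\big(V(R+w)-V(R)\big)=\gamma(w)A(R+\tfrac w2)+o(R^{d-2}).$$
By Lemma 7.1 and Theorem 1.3,
$$\int_w^\infty A(R+y)\,\Pi_R(y)\,dy\le\big(\gamma(w)-\gamma(\infty)\big)A(R)+CR^{d-2}.$$
Inserting both estimates into (7.1) and using $\gamma(w)\ge\gamma(\infty)$, we find
$$\begin{aligned}F_{\rm liq}(R)-pV(R)&\ge\gamma(\infty)A(R+\tfrac w2)-\sigma_0A(R+w)-CR^{d-2}\\&\ge(\sigma_0+\sigma)A(R)+\frac{(d-1)\,\sigma\,w}{2R}\,A(R)-CR^{d-2}.\end{aligned}$$
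Since $\sigma>0$ and $w=c_*\log R$, this is the lower bound in (1.2). ∎

## Appendix A. Proofs of Lemmas 5.4 and 5.5

*Proof of Lemma 5.4.* Write $Q_k=Q_k(x)$ and assume that $n$ is large. For $2n\le k<3n$, let $\mathcal C_k$ be the union of the chains that start within distance $1$ of $K$ and avoid $Q_k$. Let $N_k$ be the number of blocks of $Q_{k+1}\setminus Q_k$ that meet $\mathcal C_k$. Let $T_k$ be the number of blocks of $Q_k$ that meet $\mathcal C$. Then $T_{k+1}-T_k\ge N_k$.

Condition on $\mathcal C_k$. The remaining white particles lie either in $Q_k$ or at distance more than $1$ from $K\cup h(\mathcal C_k)$. Their law is therefore the white marginal of $\mathbb P[K_k^c,b']$ for some $b'$, where $K_k$ is the part of $h(\mathcal C_k)$ within distance $1$ of $Q_k$. The set $K_k$ meets at most $CN_k$ blocks, and its cluster is $\mathcal C\setminus\mathcal C_k$.

By Lemma 5.1(b), with probability at least $1-ne^{-t}$ the following holds for every $k$: we have $T_k\le C(N_k+t)^{d/(d-1)}$, and no chain in $\mathcal C\setminus\mathcal C_k$ has diameter larger than $C(N_k+t)$. Take $t=n/(2C)$.

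Suppose that $\mathcal C$ meets $Q_n$. Follow a chain from $K$ to $Q_n$, starting after its last particle in $\mathcal C_k$. This gives a chain in $\mathcal C\setminus\mathcal C_k$ of diameter at least $n$. Hence $N_k\ge t$, and so
$$T_{k+1}-T_k\ge N_k\ge c\,T_k^{(d-1)/d}.$$
Since $T_{2n}\ge1$, the quantity $T_k^{1/d}$ grows by at least a constant at each step. Thus $T_{3n}\ge c_0n^d$. ∎

*Proof of Lemma 5.5.* (a) Let $\Gamma_0$ consist of the outermost layer of blocks of $Q$, together with all components of defective blocks of $Q$ that touch this layer. Let $\Gamma$ consist of $\Gamma_0$ and all blocks of $Q$ adjacent to it.

Under $\mathbb P[Q,Q]$, (5.1) and a count of connected sets give $\mathbb E\,e^{\#\Gamma_0}\le e^{C|\partial Q|}$. Given any exterior configuration, the law in $Q$ is $\mathbb P[Q,Q]$ conditioned on being compatible with it. Compatibility holds if there is no particle within distance $1$ of $\partial Q$, so it has probability at least $e^{-C|\partial Q|}$. The bound on the exponential moment therefore holds in general. It gives the tail bound on $\#\Gamma$, and also $\mathbb E\,\#\Gamma\le C|\partial Q|$.

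Let $D$ be a component of $Q\setminus\Gamma$. The blocks that surround it lie in $\Gamma\setminus\Gamma_0$, and so they are full. The set $\Gamma\cup Q^c$ is nearest-neighbour connected, and every other block outside $D$ can be joined to it by a nearest-neighbour path that avoids $D$. Hence the blocks that surround $D$ form its exterior boundary. This boundary is connected, so they all have the same colour.

(b) The value of $\Gamma$ is determined by the configuration in $\Gamma$. Condition on the configuration in $\Gamma\cup Q^c$. In a component $D$ surrounded by black blocks, the conditional law is $\mathbb P[D,b']$, where $b'=1$ at distance more than $1$ from $D^c$.

Let $x\in D$ have distance $\rho>4$ from $D^c$. We compare the values of $m(x+\frac e2,x-\frac e2)$ under three measures. By (2.2), Lemma 2.5(a) and Lemma 5.1(a), its values under $\mathbb P[D,b']$ and $\mathbb P[1,b']$ differ by at most $Ce^{-\rho}$. By Lemma 5.2, its values under $\mathbb P[1,b']$ and $\mathbb P[1,1]$ differ by at most $Ce^{-\rho/2}$.

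The measure $\mathbb P[1,1]$ is isotropic, so $\tau[1,1]=0$. The conditional value of $\tau(x)$ is therefore $O(e^{-\rho/2})$. The same holds in a component surrounded by white blocks, because exchanging the colours only replaces $e$ by $-e$. At all other points the conditional value of $\tau$ is bounded. Consequently,
$$\int_Q|\tau(x)|\,dx\le C\,\mathbb E\int_Qe^{-\operatorname{dist}(x,\Gamma)/2}\,dx\le C\,\mathbb E\,\#\Gamma\le C|\partial Q|.\qquad∎$$
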